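\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ko}{\mathcal K^n_o}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\intt}{int}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\title{A short proof of the centered logarithmic\\ Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
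\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the logarithmic Brunn--Minkowski inequality of Liu, Sun and Xiong for convex bodies with centroid at the origin, together with all its equality cases. The second variation is controlled by two instances of one commutation formula in moment coordinates. Equality is settled by compactness and induction on the dimension, without boundary measures or higher-order convergence of moment maps. The logarithmic Minkowski inequality and the classification of centered bodies with a given cone-volume measure follow.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\Ko$ be the class of compact convex subsets of $\R^n$ having the origin as an interior point. For $K\in\Ko$, denote the volume by $|K|$ and the support function by $h_K(\theta)=\max_{x\in K}x\cdot\theta$. The body is \emph{centered} when $\int_Kx\,dx=0$. A positive function $h\in C(\Sn)$ determines the Wulff body
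\[
 W[h]=\{x\in\R^n:x\cdot\theta\le h(\theta)\text{ for all }\theta\in\Sn\},
\]
and the logarithmic combination of $K,L\in\Ko$ is $C_t(K,L)=W[h_K^{1-t}h_L^t]$.

Our purpose is to give a short proof of the main theorem of Liu, Sun and Xiong \cite{LSX26}.

\begin{theorem}\label{thm:logbm}
If $K,L\in\Ko$ are centered and $0<t<1$, then
\begin{equation}\label{eq:main-bm}
 |C_t(K,L)|\ge|K|^{1-t}|L|^t.
\end{equation}
Equality holds exactly when
\begin{equation}\label{eq:split}
 K=K_1\oplus\cdots\oplus K_r,\qquad L=\lambda_1K_1\oplus\cdots\oplus\lambda_rK_r
\end{equation}
for some decomposition $\R^n=E_1\oplus\cdots\oplus E_r$ into nonzero subspaces, some convex bodies $K_i$ in $E_i$, and some $\lambda_i>0$.
\end{theorem}

The sums in \eqref{eq:split} are Minkowski sums, $r=1$ is allowed, and no orthogonality is required. Centroids add in a direct sum, so the summands of a centered body are automatically centered.

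Two further results of \cite{LSX26} concern the cone-volume measure $dV_K=\frac1nh_K\,dS_K$, where $S_K$ is the surface area measure. They will be recovered as well.

\begin{theorem}\label{thm:logm}
Any two centered bodies $K,L\in\Ko$ satisfy
\begin{equation}\label{eq:main-m}
 \frac n{|K|}\int_{\Sn}\log\frac{h_L}{h_K}\,dV_K\ge\log\frac{|L|}{|K|},
\end{equation}
and the pairs giving equality are those of the form \eqref{eq:split}.
\end{theorem}

\begin{theorem}\label{thm:uniqueness}
For centered $K,L\in\Ko$, the identity $V_K/|K|=V_L/|L|$ is equivalent to \eqref{eq:split}.
\end{theorem}

All three follow from one statement about the optimized volume
\[
 \Psi(K)=\min_{\xi\in\R^n}\int_Ke^{-\xi\cdot x}\,dx,
\]
which never exceeds $|K|$ and equals $|K|$ for centered bodies.

\begin{theorem}\label{thm:psi}
Let $n\ge1$. The functional $\cH(a)=\log\Psi(W[e^a])$ is concave on $C(\Sn)$. In particular, for all $K,L\in\Ko$ and $0<t<1$,
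\begin{equation}\label{eq:main-psi}
 \Psi(C_t(K,L))\ge\Psi(K)^{1-t}\Psi(L)^t.
\end{equation}
Equality in \eqref{eq:main-psi} is equivalent to \eqref{eq:split}.
\end{theorem}

The concavity of $\cH$ is due to \cite{LSX26}, where equality is treated for centered endpoints. The argument below does not need that restriction.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ12} conjectured \eqref{eq:main-bm} for origin-symmetric bodies and settled it in the plane. The unconditional case is due to Saroglou \cite{Saroglou15}, and the case of $n$ independent reflection symmetries to B\"or\"oczky and Kalantzopoulos \cite{BK22}. The second variation was studied by Kolesnikov and Milman \cite{KM22}. The survey \cite{BoroczkySurvey} describes these developments and states the centered conjecture, which \cite{LSX26} attributes to Henk. A proof for all symmetric bodies appeared in the preprint \cite{OpenAI26}, and \cite{LSX26} extended its method to centered bodies. Liu, Lu and Sun \cite{LLS26} have since applied the symmetric inequality to other geometric functionals. They also cite lecture notes of Livshyts on the symmetric proof, which we have not been able to consult. Our account of \cite{OpenAI26} follows \cite{LSX26}, which contains the only earlier proof of Theorem~\ref{thm:logbm} known to us.

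We keep the framework of those two papers, but assume none of their results. Moment coordinates, the fourth-order test functions of Section~\ref{subsec:moment}, and the completion of squares go back to \cite{OpenAI26}. From \cite{LSX26} we take the functional $\Psi$ and the idea that equality produces a constant matrix which splits the moment potential. The proof is shortened in three places.

First, the central tensor estimate was previously obtained by differentiating the Monge--Amp\`ere equation twice, normalizing a frame, and contracting and symmetrizing several tensors of order three. Here it comes from the single formula \eqref{eq:commutation}, applied to two Hessians. A matrix and its adjoint then add up to a square.

Second, we observe that the completion of squares uses only the convexity of the penalties replacing the support constraints, and not their homogeneity. One smooth penalty with bounded Hessian can therefore replace the one-sided powers of \cite{LSX26}. Their three successive limits become one, the elliptic theory for coefficients of finite smoothness is not needed, and the moment map follows from Caffarelli's contraction theorem by a fixed point.

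The third and largest saving is in the equality case. In \cite{LSX26}, the eigenvalues of the limiting matrix are matched with the values of $\log(h_L/h_K)$. This takes a regularization with a prescribed rate, a weighted Aleksandrov formula, quantitative stability of moment measures, $C^k$ convergence of the potentials, and the limit of a flux through a boundary layer. We show only that \emph{the matrix is not scalar}. For this it is enough to know its trace and the trace of its square, and both can be read from the second variation. One intermediate body then splits, and induction on the dimension does the rest. None of the five ingredients just listed is used.

Section~\ref{sec:preliminaries} contains two geometric lemmas and the classical theorems that we quote. Theorems~\ref{thm:logbm} and~\ref{thm:psi} are proved in Section~\ref{sec:proof-bm}, and Theorems~\ref{thm:logm} and~\ref{thm:uniqueness} in Section~\ref{sec:proof-m}.

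\section{Preliminaries}\label{sec:preliminaries}

Support functions are extended homogeneously to $\R^n$. It is then immediate that
\[
 C_t(TK,TL)=TC_t(K,L),\qquad C_t(\lambda K,\lambda'L)=\lambda^{1-t}(\lambda')^tC_t(K,L)
\]
for $T\in\mathrm{GL}(n)$ and $\lambda,\lambda'>0$.

\begin{lemma}\label{lem:psi}
For $K\in\Ko$, the minimum defining $\Psi(K)$ is attained at a single point $\xi_K$. One has $\Psi(K)\le|K|$, with equality if $K$ is centered. Moreover, $\Psi$ increases strictly under proper inclusion, and
\[
 \Psi(TK)=|\det T|\,\Psi(K),\qquad\Psi(K_1\times K_2)=\Psi(K_1)\Psi(K_2).
\]
\end{lemma}
\begin{proof}
The integral is strictly convex in $\xi$. It is coercive, being at least the integral of $\cosh(\xi\cdot x)$ over a small ball about the origin. At $\xi=0$ its value is $|K|$ and its gradient is $-\int_Kx\,dx$. If $K\subsetneq L$, then $\Psi(K)\le\int_Ke^{-\xi_L\cdot x}\,dx<\Psi(L)$. The two identities follow from a change of variables and Fubini's theorem.
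\end{proof}

\begin{lemma}\label{lem:product}
Write $\R^n=E_1\times E_2$ as an orthogonal product of nonzero subspaces, and let $K_i,L_i$ be the projections of $K,L\in\Ko$ to $E_i$. Let $0<t<1$. Then
\[
 C_t(K,L)=C_t(K_1,L_1)\times C_t(K_2,L_2)
\]
in each of the following cases:
\begin{enumerate}
\item $K=K_1\times K_2$ and $L=L_1\times L_2$;
\item $C_t(K,L)=C_1\times C_2$ for some convex bodies $C_i$ in $E_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the left side $C$ and the right side $C'$. The body $C'$ is cut out by those constraints of $C$ whose directions lie in $E_1\cup E_2$. Hence $C\subset C'$.

In case (i), H\"older's inequality gives, for $x\in C'$ and $\theta=(\theta_1,\theta_2)$,
\[
 x\cdot\theta\le\sum_ih_{K_i}(\theta_i)^{1-t}h_{L_i}(\theta_i)^t\le h_K(\theta)^{1-t}h_L(\theta)^t.
\]

In case (ii), let $x$ belong to $\partial C_1\times\intt C_2$ or to $\intt C_1\times\partial C_2$. Since $x\in\partial C$ and the sphere is compact, some constraint of $C$ is an equality at $x$. Its direction is an outer normal of $C$ at $x$, so it lies in $E_1\cup E_2$. Thus $x\in\partial C'$. Such points are dense in $\partial C$, so $\partial C\subset\partial C'$ and the two bodies have the same radial function.
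\end{proof}

Besides textbook functional analysis and the smoothness of solutions of linear elliptic equations with smooth coefficients, Section~\ref{sec:proof-bm} uses the following results.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item \emph{Monotone transport and contraction} \cite{McCann95,Caffarelli00,CFJ17}. Let $e^{-V_0},e^{-V_1}$ be probability densities with $V_0,V_1\in C^{1,1}_\loc(\R^n)$. There is an almost everywhere unique gradient of a convex function, the Brenier map, which pushes the first density to the second. The Legendre transform gives the Brenier map in the opposite direction. If $D^2V_0\preceq\beta I$ and $D^2V_1\succeq\alpha I$ with $\alpha,\beta>0$, the Brenier map is $\sqrt{\beta/\alpha}$-Lipschitz.

\item \emph{Interior regularity} \cite{Caffarelli90,Figalli17}. A strictly convex Aleksandrov solution of $\det D^2\varphi=\rho$, with $0<\rho\in C^{k,\gamma}_\loc$, $k\ge0$ and $0<\gamma<1$, belongs to $C^{k+2,\gamma}_\loc$.

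\item \emph{The Brascamp--Lieb inequality} \cite{BL76}. If $\varphi$ is smooth, $D^2\varphi\succ0$, and $\nu$ is a probability proportional to $e^{-\varphi}$, then $\Var_\nu g\le\int\nabla g\cdot(D^2\varphi)^{-1}\nabla g\,d\nu$ for every compactly supported Lipschitz function $g$.
\end{enumerate}

In Section~\ref{sec:proof-m} only, we also use Aleksandrov's formula \cite{BLYZ12,Schneider14}: for $K\in\Ko$ and $f\in C(\Sn)$,
\begin{equation}\label{eq:aleksandrov}
 \frac d{dt}\Big|_{t=0}|W[h_Ke^{tf}]|=n\int_{\Sn}f\,dV_K.
\end{equation}

\section{Proofs of Theorems 1.1 and 1.4}\label{sec:proof-bm}

The first subsection concerns a single smooth log-concave measure. The second applies it to a regularization of $\cH$ and obtains a formula for the second variation. The third examines what happens when that second variation tends to zero.

\subsection{Moment coordinates and a commutation formula}\label{subsec:moment}

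In this subsection $d\mu=e^{-V}dx$ is a probability on $\R^n$ with mean zero, $V$ is smooth, and $H=D^2V$ satisfies $\alpha I\preceq H\preceq\beta I$ for some $\alpha,\beta>0$.

The first lemma is a special case of the theory of moment measures \cite{BB13,CEK15}; for Hessian bounds see \cite{Klartag14,KK17}. Under the present hypotheses it has a quick proof. The map used in it is a normalized step of the Monge--Amp\`ere iteration \cite{Hunter19}.

\begin{lemma}\label{lem:moment}
There is $\varphi\in C^\infty(\R^n)$ with
\begin{equation}\label{eq:class}
 \varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad\beta^{-1}I\preceq D^2\varphi\preceq\alpha^{-1}I,
\end{equation}
whose gradient pushes the probability $d\nu_\varphi=Z^{-1}e^{-\varphi}dz$ to $\mu$. Thus
\begin{equation}\label{eq:MA}
 \log\det D^2\varphi=V(\nabla\varphi)-\varphi-\log Z.
\end{equation}
\end{lemma}
\begin{proof}
The $C^{1,1}$ functions satisfying \eqref{eq:class} form a compact convex set $\cF\subset C^1_\loc(\R^n)$. Given $\varphi\in\cF$, let $\nabla\chi$ be the Brenier map from $\nu_\varphi$ to $\mu$. By (A), it is $\alpha^{-1}$-Lipschitz and its inverse is $\beta$-Lipschitz. Subtracting from $\chi$ its tangent plane at $0$ therefore gives an element $\widehat\varphi\in\cF$.

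By uniqueness in (A), $\widehat\varphi$ is the only element of $\cF$ whose gradient pushes $\nu_\varphi$ to a translate of $\mu$; the translation vector is $\int\nabla\widehat\varphi\,d\nu_\varphi$. This relation passes to limits in $\cF\times\cF$ by dominated convergence. Hence $\varphi\mapsto\widehat\varphi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. There the translation vector is $\int\nabla\varphi\,d\nu_\varphi=0$.

Since $\nabla\varphi$ is bi-Lipschitz, \eqref{eq:MA} holds almost everywhere and in the Aleksandrov sense. Repeated use of (B) shows that $\varphi$ is smooth.
\end{proof}

The diffeomorphism $x=\nabla\varphi(z)$ lets us regard every function as a function of either $x$ or $z$, and $\E$ denotes integration against $\mu$ or $\nu_\varphi$ accordingly. Put $\tau=D_z^2\varphi$ and $M=\tau^{-1}$. Derivatives in $z$ are written $\partial_k$, $\nabla_z$, $D_z^2$. From now on, $D_k$, $D$, $\nabla$, $D^2$ and $\diver$ refer to $x$. We sum over repeated indices, so $\partial_k=\tau_{km}D_m$. The adjoint of $\partial_k$ with respect to $\E$ is $\partial_k^*=x_k-\partial_k$, and
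\begin{equation}\label{eq:commutator}
 \partial_\ell\partial_k^*=\partial_k^*\partial_\ell+\tau_{k\ell}.
\end{equation}
For a matrix field $T$, define the vector field $(\partial^*T)_i=\partial_k^*T_{ik}$. If $g$ is smooth and $T$ is smooth with compact support, integration by parts gives
\begin{equation}\label{eq:stein}
 \E[\partial^*T\cdot\nabla g]=\E\tr(D^2g\,T\tau),\qquad
 \E\diver\partial^*T=\E\tr(HT\tau).
\end{equation}
The second formula is the case $g=V$ of the first. Since $\tau$ is bounded and $\nu_\varphi$ has Gaussian tails, the first also holds for $T=I$ when $D^2g$ is bounded. As $\partial^*I=x$, this is Fathi's Stein identity \cite{Fathi19}.

Let $Ag=\partial_k^*D_kg$, $\Gamma(g,h)=\nabla g\cdot\tau\nabla h$ and $\Gamma(g)=\Gamma(g,g)$. Then $\E[hAg]=\E\Gamma(g,h)=\E[\nabla_zg\cdot\nabla h]$ if $g$ or $h$ has compact support. The definition and an integration by parts in $x$ give, respectively,
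\begin{equation}\label{eq:A}
 Ag=x\cdot\nabla g-\tr(\tau D^2g),\qquad Ag=\nabla V\cdot\nabla_zg-\diver\nabla_zg.
\end{equation}

Matrices will be measured in the metric given by $M$. Set
\[
 T^\dagger=\tau T^{\mathsf T}M,\qquad\|T\|^2=\tr(TT^\dagger).
\]
Thus $\|T\|$ is the Hilbert--Schmidt norm of $M^{1/2}T\tau^{1/2}$. One has $T=T^\dagger$ exactly when $T\tau$ is symmetric, and then $\|T\|^2=\tr T^2$.

To a test function $v\in C_c^\infty(\R^n)$ attach
\begin{equation}\label{eq:fields}
 P=\tau D^2v,\qquad Y=\partial^*P,\qquad u=A(A-1)v.
\end{equation}
Since $P_{ik}=\partial_iD_kv$, the rule \eqref{eq:commutator} gives $\partial_iAv=Y_i+\partial_iv$. Hence $Y=\nabla_zw$ with $w=(A-1)v$. In particular, both $P$ and $DY=(D_z^2w)M$ are self-adjoint for $\dagger$, and $u=\nabla V\cdot Y-\diver Y$ by \eqref{eq:A}. For every smooth $g$ it follows that
\begin{equation}\label{eq:pairing}
 \E[ug]=\E[Y\cdot\nabla g]=\E\tr(D^2g\,P\tau).
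\end{equation}
Take $g=u$, insert $D_iu=H_{ik}Y_k+(D_kV-D_k)D_iY_k$, and integrate by parts. This gives Bochner's formula $\E u^2=\E[Y\cdot HY]+\E\tr((DY)^2)$, which we write as
\begin{equation}\label{eq:bochner}
 \begin{gathered}
 \E u^2=\E[Y\cdot HY]+\E\tr(HP\tau P^{\mathsf T})+\cT(v),\\
 \cT(v):=\E\|DY\|^2-\E\tr(HP\tau P^{\mathsf T}).
 \end{gathered}
\end{equation}

The next lemma is the central estimate. Up to the value of the constant, it is contained in the tensor calculation of \cite{OpenAI26} as presented in \cite[Section 3.2]{LSX26}.

\begin{lemma}\label{lem:key}
Put $\cD(P)=M_{\ell m}\tr\big(\partial_\ell P\,(\partial_mP)^\dagger\big)\ge0$. For every $v\in C_c^\infty(\R^n)$,
\[
 \cT(v)\ge\E\|DY-P\|^2+\tfrac29\,\E\cD(P).
\]
\end{lemma}
\begin{proof}
Let $G$ be the Hessian in $x$ of a smooth function, and let $T$ be a smooth compactly supported matrix field. By \eqref{eq:commutator},
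\[
 \tr(\tau G\,D\partial^*T)=G_{\ell i}\,\partial_\ell\partial_k^*T_{ik}
 =\tr(\tau GT)+G_{\ell i}\,\partial_k^*\partial_\ell T_{ik}.
\]
The symmetry of third derivatives gives $\partial_kG_{\ell i}=(\tau D_\ell G)_{ki}$. Therefore
\begin{equation}\label{eq:commutation}
 \E\tr(\tau G\,D\partial^*T)=\E\tr(\tau GT)+\E\tr\big(\tau(D_\ell G)\,\partial_\ell T\big).
\end{equation}

Introduce the self-adjoint matrices $S_\ell=\tau D_\ell D^2v$ and $\Omega_\ell=(D_\ell\tau)M=-\tau D_\ell M$. Apply \eqref{eq:commutation} to $(G,T)=(D^2v,P)$ and to $(G,T)=(M,P^2)$. The second choice is allowed because $M$ is the Hessian of the Legendre transform of $\varphi$. By \eqref{eq:stein} and $P^2\tau=P\tau P^{\mathsf T}$, the results are
\begin{align*}
 \E\tr(P\,DY)&=\E\tr P^2+\E\tr(S_\ell\,\partial_\ell P),\\
 \E\tr(HP\tau P^{\mathsf T})&=\E\tr P^2-\E\tr\big((\Omega_\ell P+P\Omega_\ell)\,\partial_\ell P\big).
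\end{align*}
The product rule gives $D_\ell P=S_\ell+\Omega_\ell P$, whose adjoint is $S_\ell+P\Omega_\ell$. Hence
\begin{equation}\label{eq:square}
 \begin{aligned}
 \cT(v)-\E\|DY-P\|^2&=2\,\E\tr(P\,DY)-\E\tr P^2-\E\tr(HP\tau P^{\mathsf T})\\
 &=\E\tr\big((D_\ell P+(D_\ell P)^\dagger)\,\partial_\ell P\big)
 =\tfrac12\,\E\big[M_{\ell m}\tr(N_\ell N_m)\big],
 \end{aligned}
\end{equation}
where $N_\ell=\partial_\ell P+(\partial_\ell P)^\dagger$. This already shows that $\cT(v)\ge0$.

To recover the whole derivative of $P$, we use the permutation identity familiar from Korn's inequality. The tensor $X_{\ell ik}=((\partial_\ell P)\tau)_{ik}=(\partial_\ell\partial_iD_mv)\tau_{mk}$ is symmetric in $\ell,i$. With $N_{\ell ik}=(N_\ell\tau)_{ik}=X_{\ell ik}+X_{\ell ki}$, it follows that
\[
 2X_{\ell ik}=N_{\ell ik}+N_{i\ell k}-N_{k\ell i}.
\]
Measure these tensors by contracting each of the three indices with $M$. This norm is invariant under permutations of the indices, so $|X|\le\frac32|N|$. Since $|X|^2=\cD(P)$ and $|N|^2=M_{\ell m}\tr(N_\ell N_m)$, the lemma follows from \eqref{eq:square}.
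\end{proof}

There are enough test functions. The proof is a condensed form of the cutoff argument in \cite[Lemma 3.2]{LSX26}.

\begin{lemma}\label{lem:density}
The functions $u$ in \eqref{eq:fields} form a dense subspace of the orthogonal complement of the affine functions in $L^2(\mu)$.
\end{lemma}
\begin{proof}
They lie in that complement by \eqref{eq:pairing}. Let $g\in L^2(\mu)$ be orthogonal to all of them; we must show that $g$ is affine. By elliptic regularity, $g$ is smooth and $h=(A-1)g$ satisfies $Ah=0$.

If $q$ is smooth and $Aq=\lambda q$, testing against $\zeta^2q$ and using Cauchy--Schwarz gives
\begin{equation}\label{eq:caccioppoli}
 \E[\zeta^2\Gamma(q)]\le2\lambda\,\E[\zeta^2q^2]+4\,\E[q^2\Gamma(\zeta)],\qquad\zeta\in C_c^\infty(\R^n).
\end{equation}
Let $\eta(x)=\eta_1(x/r)$ with $r\ge1$, where $\eta_1\in C_c^\infty(\R^n)$ takes values in $[0,1]$ and equals one on the unit ball. Since $\tau$ is bounded, \eqref{eq:A} gives $|A\eta|\le c$, and $\Gamma(\eta)\le c/r^2$. Here and in the rest of this proof, $c$ denotes constants independent of $r$. By \eqref{eq:caccioppoli},
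\begin{equation}\label{eq:h-gradient}
 \E[\eta^6\Gamma(h)]\le cr^{-2}\,\E[\eta^4h^2].
\end{equation}
The function $(A-1)(\eta^4h)=h\,(A-1)\eta^4-2\Gamma(\eta^4,h)$ is bounded in absolute value by $c\eta^2|h|+c\eta^3\Gamma(h)^{1/2}$. Hence
\[
 \E[\eta^4h^2]=\E\big[g\,(A-1)(\eta^4h)\big]\le c\,(\E g^2)^{1/2}\,(\E[\eta^4h^2])^{1/2}.
\]
So $\E[\eta^4h^2]$ stays bounded as $r\to\infty$, and \eqref{eq:h-gradient} shows that $h$ is constant.

After replacing $g$ by $g+h$ we have $Ag=g$, and \eqref{eq:caccioppoli} gives $\E\Gamma(g)<\infty$. Take $v=\eta g$. Then $(A-1)v=gA\eta-2\Gamma(\eta,g)$ tends to zero in $L^2(\mu)$, because $A\eta$ is bounded and vanishes for $|x|<r$. By \eqref{eq:pairing},
\[
 \E\|\tau D^2v\|^2=\E[uv]=\E\big[Av\,(A-1)v\big]\longrightarrow0.
\]
As $v=g$ for $|x|<r$, this forces $D^2g=0$.
\end{proof}

For the equality case we need an upper bound on $\tau$ that does not involve $\alpha$ or $\beta$. It is a variant of Klartag's trace estimate for compactly supported measures \cite{Klartag14}, and rests on the same maximum principle.

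\begin{lemma}\label{lem:trace}
If $H(x)\succeq\gamma I$ for $|x|\ge R$, where $\gamma>0$, then $\tr\tau\le\Lambda$ for a constant $\Lambda=\Lambda(n,\gamma,R)$.
\end{lemma}
\begin{proof}
Put $s=\tr\tau$. Apply $\partial_i\partial_i$ to \eqref{eq:MA}, and use \eqref{eq:A} with $\diver\nabla_zs=\tr(MD_z^2s)$. This gives
\[
 -As=\tr(\tau H\tau)-s+\sum_i\tr\big((M\partial_i\tau)^2\big)\ge\tr(\tau H\tau)-s.
\]
Fix $\zeta\in C_c^\infty(\R^n)$ equal to $|x|^2$ for $|x|\le R$. On that ball, $-A\zeta\ge2s-2R^2$. Outside it, $\tr(\tau H\tau)\ge\gamma s^2/n$ and $|A\zeta|\le c(n,R)(1+s)$. Thus $-A(s+\zeta)\ge s-b$ everywhere, for some $b=b(n,\gamma,R)>0$.

Let $0<\varepsilon\le1/4$. Since $s$ is bounded, $s+\zeta-\varepsilon|x|^2$ attains a maximum. At a maximum point,
\[
 0\ge-A(s+\zeta-\varepsilon|x|^2)\ge(1-2\varepsilon)s-b.
\]
The maximum is therefore at most $2b+\max\zeta$. Let $\varepsilon\downarrow0$.
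\end{proof}

\subsection{Concavity of the optimized volume}\label{subsec:concavity}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:logbm} and~\ref{thm:psi}]
Fix a smooth convex function $\psi$ on $\R$ such that $\psi=0$ on $(-\infty,1]$, $\psi>0$ on $(1,\infty)$, and $\psi''=1$ on $[2,\infty)$. Let $\sigma$ be the uniform probability on $\Sn$. For $a\in C(\Sn)$ and integers $j\ge1$, put
\[
 U_a(x)=\int_{\Sn}\psi\big(e^{-a(\theta)}\theta\cdot x\big)\,d\sigma(\theta),\qquad
 \cH_j(a)=\min_{\xi\in\R^n}\log\int_{\R^n}e^{-|x|^2/j-jU_a(x)-\xi\cdot x}\,dx.
\]
The function $U_a$ is smooth, convex and nonnegative, it has bounded Hessian, and its zero set is $W[e^a]$. The directions with $\theta\cdot x\ge|x|/2$ show that $D^2U_a\succeq\gamma I$ outside some ball, for some $\gamma>0$. In particular, $U_a$ grows quadratically.

The integral over $\R^n$ is strictly convex and coercive in $\xi$, so it has a unique minimizer $\xi_j$. Let $\mu_j$ be the probability proportional to the integrand at $\xi_j$. It has mean zero by minimality, and it satisfies all the hypotheses of Section~\ref{subsec:moment}. By dominated convergence, the integral tends to $\int_{W[e^a]}e^{-\xi\cdot x}\,dx$ for each $\xi$. Convexity makes this convergence locally uniform in $\xi$, and the limit has a unique minimizer. Hence
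\begin{equation}\label{eq:limit}
 \cH_j(a)\to\cH(a),\qquad\xi_j\to\xi_{W[e^a]}.
\end{equation}
It suffices to prove that each $\cH_j$ is concave.

Fix $j$ and $a,f\in C(\Sn)$, put $\Phi(t)=\cH_j(a+tf)$, and use moment coordinates for $\mu=\mu_j$. Write $\psi_\theta(x)=j\psi(e^{-a(\theta)}\theta\cdot x)$. To treat the quadratic term in the same way, add one index $\theta=0$, with $\sigma(\{0\})=1$, $\psi_0(x)=|x|^2/j$ and $f(0)=0$. Then $H=\int H_\theta\,d\sigma$, where $H_\theta=D^2\psi_\theta\succeq0$.

Apart from its linear term, the potential at time $t$ is $\int\psi_\theta(e^{-tf(\theta)}x)\,d\sigma$. Its first two derivatives at $t=0$ are $-F$ and $F_2$, where
\[
 F=\int f\,x\cdot\nabla\psi_\theta\,d\sigma,\qquad
 F_2=\int f^2\,(x\cdot\nabla\psi_\theta+x\cdot H_\theta x)\,d\sigma.
\]
The derivatives are $O(1+|x|^2)$, locally uniformly in $t$, so the logarithm of the integral is $C^2$ in $(t,\xi)$. Its second derivative at $(0,\xi_j)$ in the direction $(1,y)$ is $\Var(F-y\cdot x)-\E F_2$, and its Hessian in $\xi$ is positive definite. By the implicit function theorem, $\Phi$ is $C^2$ and $\Phi''(0)$ is the minimum of this expression over $y\in\R^n$. Thus
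\begin{equation}\label{eq:derivatives}
 \Phi'(0)=\E F,\qquad\Phi''(0)=\E F_\perp^2-\E F_2,
\end{equation}
where $F_\perp$ is the component of $F$ orthogonal to the affine functions.

On bounded matrix fields depending on $(\theta,x)$, consider the positive semidefinite symmetric form
\[
 \langle T,T'\rangle_H=\int\E\tr\big(H_\theta T\tau(T')^{\mathsf T}\big)\,d\sigma,\qquad
 |T|_H^2=\langle T,T\rangle_H.
\]
The case $T=I$ of \eqref{eq:stein} gives
\begin{equation}\label{eq:first}
 |I|_H^2=\E[x\cdot\nabla V]=n,\qquad\Phi'(0)=\langle fI,I\rangle_H.
\end{equation}
Now let $v\in C_c^\infty(\R^n)$, and note that $\nabla F=\int f(\nabla\psi_\theta+H_\theta x)\,d\sigma$. From \eqref{eq:stein}, \eqref{eq:pairing} and \eqref{eq:bochner}, in this order,
\begin{align*}
 \E F_2&=|fI|_H^2+\int f^2\,\E[x\cdot H_\theta x]\,d\sigma,\\
 \E[uF]&=\langle P,fI\rangle_H+\int f\,\E[Y\cdot H_\theta x]\,d\sigma,\\
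 \E u^2&=|P|_H^2+\int\E[Y\cdot H_\theta Y]\,d\sigma+\cT(v).
\end{align*}
Add the first and third lines and subtract twice the second. Since $\E[uF]=\E[uF_\perp]$, formula \eqref{eq:derivatives} yields
\begin{equation}\label{eq:second}
 -\Phi''(0)+\E(u-F_\perp)^2
 =\cT(v)+|P-fI|_H^2+\int\E\big[(Y-fx)\cdot H_\theta(Y-fx)\big]\,d\sigma.
\end{equation}
The three terms on the right are nonnegative, the first by Lemma~\ref{lem:key}. By Lemma~\ref{lem:density}, $\E(u-F_\perp)^2$ can be made arbitrarily small. Hence $\Phi''(0)\le0$. As $a$ and $f$ were arbitrary, $\cH_j$ is concave, and so is $\cH$.

Concavity between $\log h_K$ and $\log h_L$ is \eqref{eq:main-psi}. For centered $K,L$, Lemma~\ref{lem:psi} then gives
\begin{equation}\label{eq:chain}
 |C_t(K,L)|\ge\Psi(C_t(K,L))\ge\Psi(K)^{1-t}\Psi(L)^t=|K|^{1-t}|L|^t,
\end{equation}
which proves \eqref{eq:main-bm}.
\end{proof}

\subsection{Equality and splitting}\label{subsec:rigidity}

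\begin{proof}[Proof of the equality statements in Theorems~\ref{thm:logbm} and~\ref{thm:psi}]
Assume \eqref{eq:split}. After a linear map has made the subspaces orthogonal, Lemma~\ref{lem:product}(i) gives $C_t(K,L)=\bigoplus_i\lambda_i^tK_i$. Both volume and $\Psi$ are multiplied by $|\det T|$ under a linear map $T$, so \eqref{eq:main-bm} and \eqref{eq:main-psi} are equalities.

By \eqref{eq:chain}, it remains to show that equality in \eqref{eq:main-psi} for one parameter in $(0,1)$ implies \eqref{eq:split}. We use induction and assume this in all dimensions smaller than $n$; for $n=1$ nothing is assumed. Dilate the bodies so that $\Psi(K)=\Psi(L)=1$, and put
\[
 f=\log(h_L/h_K),\qquad a_t=\log h_K+tf.
\]
By concavity, $\cH(a_t)=0$ for all $t\in[0,1]$. If $K=L$, then \eqref{eq:split} holds with $r=1$. Suppose that $K\ne L$.

\medskip
\emph{Step 1. Two traces.}
The concave functions $\Phi_j(t)=\cH_j(a_t)$ tend to zero on $[0,1]$. Hence $\Phi_j'\to0$ on $(0,1)$, and $\int_{1/3}^{2/3}|\Phi_j''|\,dt=\Phi_j'(1/3)-\Phi_j'(2/3)\to0$. We pass to subsequences without changing notation, and fix $t\in(0,1)$ with $\Phi_j''(t)\to0$.

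Apply Section~\ref{subsec:concavity} with $a=a_t$. Let $\mu_j=e^{-V_j}dx$ be the resulting measures, and let $\varphi_j$ and $\tau_j$ be their moment potentials and Hessians. Expectations and norms below are those belonging to the index $j$. By \eqref{eq:second} and Lemmas~\ref{lem:key} and~\ref{lem:density}, there are test functions $v_j$ such that
\begin{equation}\label{eq:small}
 \cT(v_j)\to0,\qquad|P_j-fI|_H\to0,\qquad\E\|DY_j-P_j\|^2\to0,\qquad\E\cD(P_j)\to0.
\end{equation}

The numbers $|fI|_H$ are at most $\sqrt n\max|f|$. They also stay away from zero. Indeed, Cauchy--Schwarz, formula \eqref{eq:first} for the direction $|f|$, and the concavity of $\cH_j$ give
\[
 \sqrt n\,|fI|_H\ge\langle|f|I,I\rangle_H\ge\cH_j(a_t+|f|)-\cH_j(a_t)\longrightarrow\cH(a_t+|f|).
\]
The limit is positive by Lemma~\ref{lem:psi}, since $W[e^{a_t+|f|}]$ contains the two distinct bodies $K$ and $L$. We may thus assume that $|fI|_H\to\kappa\in(0,\infty)$. By \eqref{eq:stein}, \eqref{eq:bochner}, \eqref{eq:first} and \eqref{eq:small},
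\[
 \E\tr DY_j=\langle P_j,I\rangle_H=\Phi_j'(t)+o(1)\to0,\qquad
 \E\|DY_j\|^2=|P_j|_H^2+\cT(v_j)\to\kappa^2.
\]
The third limit in \eqref{eq:small} now gives $\E\tr P_j\to0$ and $\E\|P_j\|^2\to\kappa^2$.

Since $\partial_\ell\|P_j\|^2=2\tr(P_j\,\partial_\ell P_j)$, Cauchy--Schwarz gives $\Gamma(\|P_j\|)\le\cD(P_j)$ almost everywhere. Likewise $\Gamma(\tr P_j)\le n\,\cD(P_j)$. By (C) and \eqref{eq:small}, the variances of both functions tend to zero. Consequently
\begin{equation}\label{eq:traces}
 \E(\tr P_j)^2\to0,\qquad\E(\|P_j\|-\kappa)^2\to0.
\end{equation}

\medskip
\emph{Step 2. Compactness.}
Put $C=C_t(K,L)$. By \eqref{eq:limit}, the densities $e^{-V_j}$ are uniformly bounded, have a common positive lower bound on $C$, and converge in $L^1$ to $\mathbf 1_Ce^{-\xi_C\cdot x}$. Since $D^2V_j\succeq D^2U_{a_t}$, Lemma~\ref{lem:trace} gives $\tau_j\preceq\Lambda I$ with $\Lambda$ independent of $j$.

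A lower bound for $\varphi_j$ is obtained as in \cite[Lemma 3.1]{LSX26}. For $x=\nabla_z\varphi_j(z)$ and any $y$, we have $\varphi_j(y)\ge(x\cdot y)_+-x\cdot z$, because $\varphi_j$ is convex and nonnegative and $x\cdot z\ge0$. Taking expectations and using $\E[x\cdot z]=n$, we find $c>0$ such that, for all $j$ and $y$,
\[
 c|y|-n\le\varphi_j(y)\le\Lambda|y|^2/2.
\]
Along a subsequence, $\varphi_j\to\varphi$ in $C^1_\loc$ and $\tau_j\to\tau:=D_z^2\varphi$ weakly$^*$ in $L^\infty(dz)$. By dominated convergence, $\nabla_z\varphi$ pushes $\nu_\varphi$ to $\mathbf 1_Ce^{-\xi_C\cdot x}dx$. The gradient is continuous and $\nu_\varphi$ has full support, so
\begin{equation}\label{eq:image}
 C=\overline{\nabla_z\varphi(\R^n)}.
\end{equation}

Fix a ball $B$ in the variable $z$. The densities of $\nu_{\varphi_j}$ have a common positive lower bound on $B$. By \eqref{eq:MA} and the boundedness of $e^{-V_j}$, so do the determinants $\det\tau_j$. Hence $c_BI\preceq\tau_j\preceq\Lambda I$ on $B$ for some $c_B>0$. In particular, $\tau\succ0$ almost everywhere. On $B$, the quantities $\|P_j\|^2$ and $\cD(P_j)$ are now uniformly comparable with the squared Euclidean norms of $P_j$ and of its derivative in $z$. Thus $P_j$ is bounded in $L^2(B)$, and its derivative tends to zero in $L^2(B)$.

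By Rellich's theorem, a subsequence of $P_j$ converges in $L^2_\loc(dz)$ to a constant matrix $Q$. Recall that $\|P_j\|^2=\tr P_j^2$ and that $P_j\tau_j$ is symmetric. Together with \eqref{eq:traces} and the weak$^*$ convergence of $\tau_j$, this gives
\begin{equation}\label{eq:Q}
 \tr Q=0,\qquad\tr Q^2=\kappa^2>0,\qquad Q\tau=\tau Q^{\mathsf T}\quad\text{almost everywhere}.
\end{equation}

\medskip
\emph{Step 3. Induction.}
The last relation in \eqref{eq:Q}, at a point where $\tau\succ0$, shows that $Q$ is diagonalizable over $\R$. The first two show that $Q$ is not scalar. For $n=1$ this is a contradiction, so that case is finished. For $n\ge2$, let $\Pi$ be one of the spectral projections of $Q$, and put $\Pi'=I-\Pi$. Both are nonzero polynomials in $Q$, so $\Pi\tau=\tau\Pi^{\mathsf T}$, and similarly for $\Pi'$.

The Lipschitz map $\Pi\nabla_z\varphi$ has derivative $\tau\Pi^{\mathsf T}$, and therefore depends only on $\Pi^{\mathsf T}z$. The same holds with $\Pi'$ in place of $\Pi$. Hence, for all $z,z'\in\R^n$,
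\[
 \Pi\nabla_z\varphi(z)+\Pi'\nabla_z\varphi(z')=\nabla_z\varphi\big(\Pi^{\mathsf T}z+(\Pi')^{\mathsf T}z'\big).
\]
By \eqref{eq:image}, $C=\Pi C\oplus\Pi'C$.

Apply to $K$ and $L$ a volume-preserving linear map that makes the two summands of $C$ orthogonal. Let $K_i,L_i$ be the projections of $K,L$ to the two factors. Lemma~\ref{lem:product}(ii), inequality \eqref{eq:main-psi} and Lemma~\ref{lem:psi} give
\[
 1=\Psi(C)=\prod_{i=1}^2\Psi(C_t(K_i,L_i))
 \ge\Psi(K_1\times K_2)^{1-t}\,\Psi(L_1\times L_2)^t
 \ge\Psi(K)^{1-t}\Psi(L)^t=1.
\]
Both inequalities must be equalities. The second gives $K=K_1\times K_2$ and $L=L_1\times L_2$, by the strict monotonicity of $\Psi$. The first shows that each pair $K_i,L_i$ attains equality in \eqref{eq:main-psi}. By the induction hypothesis both pairs have the form \eqref{eq:split}, and hence so does the pair $K,L$.
\end{proof}

\section{Proofs of Theorems 1.2 and 1.3}\label{sec:proof-m}

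Both results follow by the usual first-variation arguments \cite{BLYZ12,LSX26}.

\begin{proof}[Proof of Theorem~\ref{thm:logm}]
The function $\Phi(t)=\log\Psi(C_t(K,L))$ is concave by Theorem~\ref{thm:psi}. It is at most $\log|C_t(K,L)|$, with equality at $t=0$ and $t=1$. By \eqref{eq:aleksandrov},
\[
 \log\frac{|L|}{|K|}=\Phi(1)-\Phi(0)\le\Phi'(0+)\le\frac n{|K|}\int_{\Sn}\log\frac{h_L}{h_K}\,dV_K.
\]
If the outer terms agree, then $\Phi$ is affine on $[0,1]$, and Theorem~\ref{thm:psi} gives \eqref{eq:split}. If \eqref{eq:split} holds, then $|C_t(K,L)|=|K|^{1-t}|L|^t$ for $0\le t\le1$, and differentiation at $t=0$ gives equality in \eqref{eq:main-m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
If $V_K/|K|=V_L/|L|$, exchanging $K$ and $L$ changes the sign of both sides of \eqref{eq:main-m}. So \eqref{eq:main-m} is an equality, and \eqref{eq:split} follows.

Conversely, under \eqref{eq:split} we have $L=TK$, where $T$ acts on $E_i$ as multiplication by $\lambda_i$. At almost every $x\in\partial K$, the outer normal annihilates all the subspaces $E_i$ but one. It is then an eigenvector of $T^{\mathsf T}$ with positive eigenvalue, so it is also the outer normal of $L$ at $Tx$. Now $V_K(\omega)$ is the volume of the union of the segments $[0,x]$ over the boundary points $x$ with normal in $\omega$. Hence $V_L=(\det T)V_K$, while $|L|=(\det T)|K|$.
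\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB13}
R.~J. Berman and B.~Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, \emph{Ann. Fac. Sci. Toulouse Math.} 22 (2013), 649--711.

\bibitem{BoroczkySurvey}
K.~J. B\"or\"oczky, The logarithmic Minkowski conjecture and the $L_p$-Minkowski problem, in \emph{Harmonic Analysis and Convexity}, De Gruyter, 2023.

\bibitem{BK22}
K.~J. B\"or\"oczky and P.~Kalantzopoulos, Log-Brunn--Minkowski inequality under symmetry, \emph{Trans. Amer. Math. Soc.} 375 (2022), 5987--6013.

\bibitem{BLYZ12}
K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang, The log-Brunn--Minkowski inequality, \emph{Adv. Math.} 231 (2012), 1974--1997.

\bibitem{BL76}
H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

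\bibitem{Caffarelli90}
L.~A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.

\bibitem{Caffarelli00}
L.~A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000), 547--563.

\bibitem{CFJ17}
M.~Colombo, A.~Figalli and Y.~Jhaveri, Lipschitz changes of variables between perturbations of log-concave measures, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 17 (2017), 1491--1519.

\bibitem{CEK15}
D.~Cordero-Erausquin and B.~Klartag, Moment measures, \emph{J. Funct. Anal.} 268 (2015), 3834--3866.

\bibitem{Fathi19}
M.~Fathi, Stein kernels and moment maps, \emph{Ann. Probab.} 47 (2019), 2172--2185.

\bibitem{Figalli17}
A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{Hunter19}
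R.~Hunter, Monge--Amp\`ere iteration, \emph{Selecta Math. (N.S.)} 25 (2019).

\bibitem{Klartag14}
B.~Klartag, Logarithmically-concave moment measures I, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014, 231--260.

\bibitem{KK17}
A.~V. Kolesnikov and E.~D. Kosov, Moment measures and stability for Gaussian inequalities, \emph{Theory Stoch. Process.} 22 (2017), 47--61.

\bibitem{KM22}
A.~V. Kolesnikov and E.~Milman, Local $L^p$-Brunn--Minkowski inequalities for $p<1$, \emph{Mem. Amer. Math. Soc.} 277 (2022), no.~1360.

\bibitem{LLS26}
Y.~Liu, X.~Lu and Q.~Sun, A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals, arXiv:2611.33043.

\bibitem{LSX26}
Y.~Liu, Q.~Sun and G.~Xiong, The centered logarithmic Brunn--Minkowski inequality, arXiv:2610.10152.

\bibitem{McCann95}
R.~J. McCann, Existence and uniqueness of monotone measure-preserving maps, \emph{Duke Math. J.} 80 (1995), 309--323.

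\bibitem{OpenAI26}
OpenAI, The logarithmic Brunn--Minkowski conjecture, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Saroglou15}
C.~Saroglou, Remarks on the conjectured log-Brunn--Minkowski inequality, \emph{Geom. Dedicata} 177 (2015), 353--365.

\bibitem{Schneider14}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
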